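\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Cov}{Cov}

\title{Association of heavy-tailed random walks and L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random vector is associated if any two increasing functions of it are
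non-negatively correlated. An infinitely divisible vector without Gaussian part
is associated if none of its jumps has coordinates of opposite signs, and for
stable vectors this condition of Resnick is also necessary. We show that it is
not necessary for self-decomposable vectors, and we find the condition which
replaces it for heavy tails. Suppose that the jumps of a random walk or L\'evy
process in $\R^d$ have a tail $T$ of index less than two, and that the positive
and the negative orthant each carry a fixed share of this tail. Then the process
is associated at some time if and only if it is associated at all large times.
This happens if and only if the jumps with one coordinate above $a$ and another
below $-b$ have mass $O(T(a)T(b))$. For example, a positively dependent
$\alpha$-stable vector absorbs a small $\beta$-stable vector with jumps of mixed
sign exactly when $\beta\ge2\alpha$. We also prove that every random vector
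becomes associated when a suitable independent self-decomposable variable is
added to all of its coordinates.
\end{abstract}

\section{Introduction}

Association has been a basic notion of positive dependence since the work of
Esary, Proschan and Walkup \cite{EPW} in 1967. Its uses in reliability theory,
interacting particle systems and limit theory are described in the books of
Barlow and Proschan \cite{BP}, Liggett \cite{Liggett} and Bulinski and Shashkin
\cite{BS}. The definition asks for one inequality for each pair of increasing
functions, and there are few families of laws for which it can be decided from
the parameters. The best known result of this kind is due to Pitt \cite{Pitt}: a
Gaussian vector is associated if and only if its covariances are non-negative.

For infinitely divisible laws one looks for a criterion in terms of the L\'evy
measure $\nu$. Resnick \cite{Resnick} proved that such a law without Gaussian
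part is associated whenever
\begin{align}\label{eq.resnick}
  \nu\big(\R^d\setminus(\R^d_+\cup\R^d_-)\big)=0 .
\end{align}
Lee, Rachev and Samorodnitsky \cite{LRS} showed that \eqref{eq.resnick} is also
necessary for stable laws. Samorodnitsky \cite{Sam} then gave an example of an
associated infinitely divisible vector which violates \eqref{eq.resnick}, and
described further families in which the condition is necessary. It is also known
that \eqref{eq.resnick}, together with Pitt's condition on the Gaussian part,
characterises the L\'evy processes which are associated at \emph{every} time;
see \cite{Sam} and Houdr\'e, P\'erez-Abreu and Surgailis \cite{HPS}. The later
papers \cite{BBM,JK,Legrand,Tu} study this stronger property and its variants.

Two problems remain from this work. The first is whether \eqref{eq.resnick} is
necessary for self-decomposable laws, which form the classical intermediate
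class between the stable and the infinitely divisible ones. As we recall it, the
question goes back to \cite{Sam}, and we know of no published answer. The second
is to find the condition on the jumps which governs association when
\eqref{eq.resnick} fails. We answer the first question in the negative. We solve
the second problem, up to the choice of the time parameter, for laws with
two-sided heavy tails of index less than two. Jumps of mixed sign turn out to be
allowed precisely when they are no more likely, up to a constant, than one
positive and one negative jump of the same sizes. The proof does not use
infinite divisibility, and so the criterion is established first for sums of
arbitrary independent and identically distributed vectors.

In section 2 we introduce the tail conditions and state the criterion for random
walks. Section 3 contains two estimates for sums: a joint bound for the positive
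and negative tails, and a bound for the probability of lying near the boundary
of an increasing set. In section 4 we split a covariance into the contributions
of the individual steps. All but the last few contributions are positive, and
the last few are outweighed by a harmonic sum.

In section 5 we pass to L\'evy processes and obtain a sharp threshold for sums
of two stable vectors, which yields self-decomposable and operator-stable
counterexamples. We then show that association by itself places no restriction
on the part of a L\'evy measure outside the two orthants. We do not characterise
association at a prescribed time, and our criterion does not cover finite
variance or one-sided tails.\\

Notation and Terminology: We assume $d\ge2$, put $\R^d_+:=[0,\infty)^d$ and
$\R^d_-:=-\R^d_+$, and order $\R^d$ coordinatewise. We write $\e:=(1,\dots,1)$
and $\abs{x}:=\max_i\abs{x_i}$. The coordinatewise positive and negative parts
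of $x$ are $x^+$ and $x^-$, so that $-\abs{x^-}\e\le x\le\abs{x^+}\e$. The words
increasing and decreasing are meant in the weak sense. Our reference for L\'evy
processes and self-decomposability is Sato \cite{Sato}.

\section{Associated random vectors}

\begin{definition}
A random vector $X$ in $\R^d$ is called {\em associated} if
$\Cov(f(X),g(X))\ge0$ for all bounded increasing Borel functions
$f,g:\R^d\to\R$. It is called {\em positively quadrant dependent} if
\begin{align*}
  P(X_i>a,\,X_j\le b)\le P(X_i>a)\,P(X_j\le b)
  \qquad\text{for all }i\ne j\text{ and }a,b\in\R .
\end{align*}
\end{definition}

The second notion, due to Lehmann \cite{Lehmann}, is implied by the first. By an
{\em upper set} we mean a Borel set $A$, other than $\emptyset$ and $\R^d$,
whose indicator is increasing. Since
$f=\inf f+\int_{\inf f}^{\sup f}\1_{\{f>s\}}\,ds$, association need only be
checked for indicators of upper sets.

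We call $\phi:\R^d\to\R$ a {\em level function} if
\begin{align}\label{eq.level}
  \phi(x)+\min_i y_i\le\phi(x+y)\le\phi(x)+\max_i y_i
  \qquad\text{for all }x,y\in\R^d .
\end{align}
Such a function is $1$-Lipschitz, and its translates $\phi(x+\cdot)$ are level
functions too. The following standard device measures the signed distance from
the boundary of an upper set.

\begin{lemma}\label{le.level}
For an upper set $A$ the formula $\phi_A(x):=\sup\{s\in\R:\,x-s\e\in A\}$
defines a level function with
$\{\phi_A>0\}\subseteq A\subseteq\{\phi_A\ge0\}$. The set $-A^c$ is an upper
set, and $\phi_{-A^c}(x)=-\phi_A(-x)$.
\end{lemma}

\begin{proof}
Because $A$ is neither empty nor the whole space, the set
$\{s:\,x-s\e\in A\}$ is a half-line with a finite right endpoint. This gives the
finiteness of $\phi_A$ and the two inclusions. The function $\phi_A$ is
increasing and satisfies $\phi_A(x+s\e)=\phi_A(x)+s$, which implies
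\eqref{eq.level}. Finally, $x-s\e\in-A^c$ means $-x+s\e\notin A$. This holds for
$s<-\phi_A(-x)$ and fails for $s>-\phi_A(-x)$.
\end{proof}

Our hypotheses are expressed through a decreasing function
$T:[0,\infty)\to(0,1]$ with $T=1$ on $[0,1]$, for which there are constants
$0<\alpha_1\le\alpha_2<2$ and $K\ge1$ such that
\begin{align}\label{eq.scaling}
  K^{-1}\Big(\frac sr\Big)^{\alpha_1}\le\frac{T(r)}{T(s)}
  \le K\Big(\frac sr\Big)^{\alpha_2}\qquad\text{for all }1\le r\le s .
\end{align}
We call $T$ a {\em tail function}. The upper bound in \eqref{eq.scaling} extends
to $0<r\le s$. In particular,
\begin{align}\label{eq.doubling}
  T(r/\lambda)\le K\lambda^2\,T(r)\qquad\text{for all }r\ge0,\ \lambda\ge1 .
\end{align}
The constant $K$ may be enlarged, and we use the same letter in the next
definition.

\begin{definition}\label{de.balanced}
Let $T$ be a tail function and let $\mu$ be a probability measure or a L\'evy
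measure on $\R^d$. We say that $\mu$ has {\em $T$-balanced tails} if, for some
$K$ and all $r\ge1$,
\begin{align}\label{eq.balanced}
  \mu(\abs{y}>r)\le K\,T(r),\qquad
  \mu(y\ge r\e)\ge\frac{T(r)}{K},\qquad
  \mu(y\le-r\e)\ge\frac{T(r)}{K}.
\end{align}
We say that $\mu$ satisfies the {\em product condition} if, for some $K$,
\begin{align}\label{eq.product}
  \mu\big(\abs{y^+}>a,\ \abs{y^-}>b\big)\le K\,T(a)\,T(b)
  \qquad\text{for all }a,b\ge1 .
\end{align}
\end{definition}

The set in \eqref{eq.product} consists of the vectors with one coordinate above
$a$ and another below $-b$. Thus \eqref{eq.resnick} says that the left hand side
vanishes for all $a,b>0$. If the tails are balanced, it is enough to verify
\eqref{eq.product} for $a,b\ge R$, where $R$ is any constant. Indeed, for $b<R$
the left hand side is at most $KT(a)\le KT(a)T(b)/T(R)$, and similarly for
$a<R$. For a probability measure with balanced tails, the first inequality in
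\eqref{eq.balanced} and the inequality \eqref{eq.product} extend to all
$r,a,b\ge0$, because $T=1$ on $[0,1]$.

\begin{example}
Suppose that $\mu$ is multivariate regularly varying with index
$\alpha\in(0,2)$ and that its limit measure charges the interiors of both
$\R^d_+$ and $\R^d_-$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, $\mu$ has
$T$-balanced tails with $T(r)=\mu(\abs{y}>r)/\mu(\abs{y}>1)$ for $r\ge1$.
\end{example}

Let $\xi,\xi_1,\xi_2,\dots$ be independent and identically distributed random
vectors in $\R^d$, and put $S_0:=0$ and $S_n:=\xi_1+\dots+\xi_n$. We can now
state the main result. Its proof is given in section 4.

\begin{theorem}\label{th.walk}
If the law of $\xi$ has $T$-balanced tails then the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $S_n$ is associated for all sufficiently large $n$;
\item[{\rm(b)}] $S_n$ is associated for some $n\ge1$;
\item[{\rm(c)}] $S_n$ is positively quadrant dependent for some $n\ge1$;
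\item[{\rm(d)}] the law of $\xi$ satisfies the product condition.
\end{enumerate}
If \eqref{eq.scaling}, \eqref{eq.balanced} and \eqref{eq.product} hold with the
constant $K$, then $S_n$ is associated for all $n\ge n_0$, where $n_0$ depends
only on $d$, $\alpha_1$, $\alpha_2$ and $K$.
\end{theorem}

No smoothness of the law of $\xi$ is required, and its restriction to a bounded
set plays no part in (d). The next example shows that neither the lower bounds
in \eqref{eq.balanced} nor the restriction on the index can simply be omitted.

\begin{example}\label{ex.hyp}
Let $B$ be a symmetric random sign, independent of the other variables below.

Take $\xi=(C_1+B,\,C_2-B)$ with independent standard Cauchy variables $C_1,C_2$,
and $T(r)=1/r$ for $r\ge1$. All our conditions hold except for the lower bounds
in \eqref{eq.balanced}. Given the sum of the first $n$ signs, the two
coordinates of $S_n$ are independent. Their conditional probabilities of being
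positive are a strictly increasing and a strictly decreasing function of that
sum. Hence $S_n$ is never positively quadrant dependent.

Now take $\xi=(V+2B,\,V-2B)$, where $V$ is symmetric with $P(\abs{V}>r)=r^{-3}$
for $r\ge1$. Then \eqref{eq.balanced} and \eqref{eq.product} hold with
$T(r)=r^{-3}$ for $r\ge1$. The coordinates of $S_n$ have covariance $-n$, so
$S_n$ is never associated.
\end{example}

\section{Heavy-tailed sums}

In this section and the next, the law of $\xi$ has $T$-balanced tails. We write
$f\lesssim g$ if $f\le Cg$ for a constant $C$ which depends only on $d$,
$\alpha_1$, $\alpha_2$ and $K$. We write $f\asymp g$ if $f\lesssim g$ and
$g\lesssim f$.

\subsection{Tail estimates}

For $k\ge1$ we define a scale, a centring and a weight by
\begin{align*}
  L_k:=\inf\{r\ge1:\,kT(r)\le1\},\qquad
  m_k:=E\big[\xi\1_{\{\abs{\xi}\le L_k\}}\big],\qquad
  w_k(r):=\min\{1,kT(r)\}.
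\end{align*}
Since $T(2L_k)\le1/k\le T(L_k/2)$, we have $kT(L_k)\asymp1$. Consequently
\begin{align}\label{eq.w1}
  w_k(r)\asymp1\quad\text{for }r\le L_k,\qquad
  w_k(r)\asymp kT(r)\quad\text{for }r\ge L_k ,
\end{align}
and for $\lambda\ge1$,
\begin{align}\label{eq.w2}
  w_k(r/\lambda)\lesssim\lambda^2w_k(r),\qquad
  w_k(\lambda L_k)\lesssim\lambda^{-\alpha_1}.
\end{align}
Note also that $\abs{m_k}\le L_k$, $w_k(0)=1$ and $T=w_1\le w_k\le kw_1$.

\begin{lemma}\label{le.tails}
Let $0\le l\le k$, $\abs{l-l'}\le2$ and $Z:=S_l-l'm_k$. Then
$P(\abs{Z}\ge a)\lesssim w_k(a)$ for all $a\ge0$. If \eqref{eq.product} holds
then also
\begin{align*}
  P\big(\abs{Z^+}\ge a,\ \abs{Z^-}\ge b\big)\lesssim w_k(a)\,w_k(b)
  \qquad\text{for all }a,b\ge0 .
\end{align*}
\end{lemma}

\begin{proof}
Write $L=L_k$. By \eqref{eq.w2} it suffices to treat the events with strict
inequalities. By \eqref{eq.w1} we may assume $a,b\ge L$, since otherwise the
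first claim is trivial and the second follows from the first.

The vectors $\eta_j:=\xi_j\1_{\{\abs{\xi_j}\le L\}}-m_k$ are centred and bounded
by $2L$. Because $\alpha_2<2$,
\begin{align*}
  E\abs{\eta_j}^2\lesssim\int_0^L r\,T(r)\,dr
  \lesssim T(L)\int_0^L r\,(L/r)^{\alpha_2}\,dr\lesssim L^2/k .
\end{align*}
Expanding the fourth power of each coordinate gives
$E\abs{\eta_1+\dots+\eta_l}^4\lesssim L^4$. The number $N$ of indices $j\le l$
with $\abs{\xi_j}>L$ is binomial with mean $\lesssim1$. Hence
\begin{align*}
  \Theta:=3+N+L^{-1}\abs{\eta_1+\dots+\eta_l}
\end{align*}
satisfies $E\Theta^4\lesssim1$. With $V_0^\pm:=L$ and
$V_j^\pm:=\abs{\xi_j^\pm}$ for $1\le j\le l$, we have
\begin{align}\label{eq.Theta}
  \abs{Z^\pm}\le\Theta\max_{0\le j\le l}V_j^\pm .
\end{align}
For $0\le i,j\le l$ let $\Theta_{ij}$ be defined like $\Theta$ but with the
summands of index $i$ and $j$ left out, the index $0$ removing nothing. Then
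$\Theta\le\Theta_{ij}+6\le3\Theta_{ij}$ and $E\Theta_{ij}^4\lesssim1$. Moreover,
$\Theta_{ij}$ is independent of $(V_i^+,V_i^-,V_j^+,V_j^-)$.

For a constant $\lambda\ge1$, the inequality \eqref{eq.doubling} gives
\begin{align}\label{eq.V}
  P(\lambda V_j^\pm>a)\lesssim\lambda^2T(a)\quad\text{for }j\ge1,\qquad
  P(\lambda V_0^\pm>a)\lesssim\lambda^2kT(a).
\end{align}
For the second bound, note that $\lambda L>a$ implies
$1\lesssim kT(L)\le kT(a/\lambda)$. We apply \eqref{eq.V} conditionally on
$\Theta_{jj}$ with $\lambda=3\Theta_{jj}$ and sum over $j$. By \eqref{eq.Theta}
this yields $P(\abs{Z^\pm}>a)\lesssim kT(a)$, which proves the first claim.

For the second claim we have to bound
\begin{align*}
  \sum_{i,j=0}^lP\big(3\Theta_{ij}V_i^+>a,\ 3\Theta_{ij}V_j^->b\big).
\end{align*}
We condition on $\Theta_{ij}$. If $i\ne j$ or $i=j=0$, the conditional
probability factorises and \eqref{eq.V} applies to both factors. If $i=j\ge1$,
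it is $\lesssim\Theta_{ij}^4T(a)T(b)$ by \eqref{eq.product} and
\eqref{eq.doubling}. The sum is therefore $\lesssim k^2T(a)T(b)$.
\end{proof}

\subsection{Concentration near a boundary}

For $r\ge1$ let
\begin{align*}
  D_r:=\{y\in\R^d:\,y\ge3r\e,\ \abs{y}\le\Lambda r\}.
\end{align*}
We have $P(\xi\in\pm D_r)\ge K^{-1}T(3r)-KT(\Lambda r)$. By the lower bound in
\eqref{eq.scaling} we can thus fix $\Lambda\ge3$, depending only on $\alpha_1$
and $K$, such that
\begin{align}\label{eq.D}
  P(\xi\in D_r)\asymp P(\xi\in-D_r)\asymp T(r)\qquad\text{for all }r\ge1 .
\end{align}
We define a concentration function by
\begin{align*}
  Q_l(r):=\sup_\phi P\big(\abs{\phi(S_l)}\le r\big),
\end{align*}
where the supremum is over all level functions, and we put
\begin{align*}
  \theta:=1-\alpha_2/4\in(\tfrac12,1).
\end{align*}
The next lemma with exponent $\frac12$ is an inequality of Kolmogorov--Rogozin
type, which rests on the antichain idea of Erd\H{o}s \cite{Erdos}. That exponent
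is just too small for our purpose. We improve it by working at two scales, in
the spirit of Kesten's refinement \cite{Kesten} of the one-dimensional
inequality.

\begin{lemma}\label{le.conc}
We have $Q_l(r)\lesssim\big((l+1)T(r)\big)^{-\theta}$ for all $l\ge0$ and
$r\ge1$.
\end{lemma}

\begin{proof}
We begin with a property of the weights $b_M(n):=2^{-M}\binom Mn$. If $j\ge0$ is
an integer with $16j^2\le M$ then
\begin{align}\label{eq.binom}
  b_M(n)\le\frac{2}{j+1}\sum_{\abs{i-n}\le j}b_M(i)
  \qquad\text{for }0\le n\le M .
\end{align}
To see this, we may assume that $j\ge1$ and, by symmetry, that $n\le M/2$. For
$n\le i<n+j$ we have
\begin{align*}
  \frac{b_M(i+1)}{b_M(i)}=\frac{M-i}{i+1}\ge\frac{M/2-j}{M/2+j}\ge1-\frac{4j}M .
\end{align*}
Hence $b_M(i)\ge(1-4j^2/M)\,b_M(n)\ge\frac34b_M(n)$ for $n\le i\le n+j$, and
\eqref{eq.binom} follows.

The lemma is trivial for $l=0$. Fix $l\ge1$ and write
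$\sigma_r:=((l+1)T(r))^{1/2}$. Let $\mu_+$ and $\mu_-$ be the laws of $\xi$
conditioned on $D_r$ and on $-D_r$, and let
$\pi:=2\min\{P(\xi\in D_r),P(\xi\in-D_r)\}$. The law of $\xi$ can be written as
\begin{align*}
  \tfrac\pi2\mu_++\tfrac\pi2\mu_-+(1-\pi)\mu_0
\end{align*}
for a probability measure $\mu_0$. We may therefore realise $S_l$ as
\begin{align*}
  R+\sum_{i=1}^Ny_i+\sum_{i=N+1}^My_i' .
\end{align*}
Here $M$ is binomial with parameters $l$ and $\pi$. Given $M$, the remaining
variables are independent: $R$ has law $\mu_0^{*(l-M)}$, the vectors
$y_1,\dots,y_M$ have law $\mu_+$, the vectors $y_1',\dots,y_M'$ have law
$\mu_-$, and $N$ has the weights $b_M$. By \eqref{eq.D} the mean $\bar M:=l\pi$
satisfies $\bar M\asymp\sigma_r^2$. Chebyshev's inequality gives
$P(M<\bar M/2)\le4/\bar M$.

For a level function $\phi$ put
\begin{align*}
  \zeta_n:=\phi\Big(R+\sum_{i=1}^ny_i+\sum_{i=n+1}^My_i'\Big)
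  \qquad\text{for }0\le n\le M .
\end{align*}
By \eqref{eq.level} we have $6r\le\zeta_{n+1}-\zeta_n\le2\Lambda r$. Thus at
most one $n$ satisfies $\abs{\zeta_n}\le r$. For this $n$ we have
$\abs{\zeta_i}\le(1+2\Lambda j)r$ whenever $\abs{i-n}\le j$. We take
$j:=\lfloor(\bar M/32)^{1/2}\rfloor$, condition on everything except $N$, and
apply \eqref{eq.binom} on the event $\{M\ge\bar M/2\}$. This gives
\begin{align*}
  P\big(\abs{\phi(S_l)}\le r\big)\le\frac4{\bar M}
  +\frac2{j+1}\,P\big(\abs{\phi(S_l)}\le(1+2\Lambda j)r\big).
\end{align*}
Hence there is a constant $C_1\ge1$, with $C_1\lesssim1$, such that
\begin{align}\label{eq.widen}
  Q_l(r)\lesssim\sigma_r^{-2}+\sigma_r^{-1}Q_l(C_1r\sigma_r)
  \qquad\text{whenever }\sigma_r\ge1 .
\end{align}
Since $Q_l\le1$, it follows that $Q_l(r)\lesssim\sigma_r^{-1}$ for every
$r\ge1$. We insert this bound into the right hand side of \eqref{eq.widen}. By
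\eqref{eq.scaling} we have
$\sigma_{C_1r\sigma_r}^2\gtrsim\sigma_r^{2-\alpha_2}$, and so
\begin{align*}
  Q_l(r)\lesssim\sigma_r^{-2}+\sigma_r^{-2+\alpha_2/2}\lesssim\sigma_r^{-2\theta}
\end{align*}
if $\sigma_r\ge1$. For $\sigma_r<1$ there is nothing to prove.
\end{proof}

\section{Covariances}

We fix two upper sets $A$ and $B$, with level functions $\phi:=\phi_A$ and
$\psi:=\phi_B$, and define
\begin{align*}
  u(z):=\max\{-\phi(z),-\psi(z),0\},\qquad
  v(z):=\max\{\phi(z),\psi(z),0\}.
\end{align*}
Thus $u(z)$ is the distance by which $z$ must be raised along $\e$ to enter both
sets, and $v(z)$ is the distance by which it must be lowered to leave both. All
our estimates are relative to the weight
\begin{align*}
  W_k(z):=w_k(u(z))\,w_k(v(z)).
\end{align*}
It satisfies
\begin{align}\label{eq.wW}
  w_k(\abs{\phi(z)})\,w_k(\abs{\psi(z)})\le W_k(z).
\end{align}
Indeed, there is equality if $\phi(z)$ and $\psi(z)$ have opposite signs.
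Otherwise $W_k(z)$ is the smaller of the two factors on the left.

Let $F_k(x):=P(x+S_k\in A)$ and $H_k(x):=P(x+S_k\in B)$, and for $k\ge1$ let
\begin{align*}
  \Gamma_k(x):=\Cov\big(F_{k-1}(x+\xi),\,H_{k-1}(x+\xi)\big).
\end{align*}
The sequences $F_{n-j}(S_j)$ and $H_{n-j}(S_j)$, $0\le j\le n$, are bounded
martingales. Orthogonality of their increments gives the usual decomposition
\begin{align}\label{eq.mart}
  \Cov\big(\1_A(S_n),\1_B(S_n)\big)=\sum_{k=1}^nE\big[\Gamma_k(S_{n-k})\big].
\end{align}

\subsection{A single step}

Fix $k\ge1$ and $x\in\R^d$, and put $z:=x+km_k$ and $Z:=S_{k-1}-km_k$. We
abbreviate
\begin{align*}
  F(y)&:=F_{k-1}(x+y)=P(z+y+Z\in A),\\
  H(y)&:=H_{k-1}(x+y)=P(z+y+Z\in B).
\end{align*}
If $\xi'$ is an independent copy of $\xi$ then
\begin{align}\label{eq.Delta}
  2\Gamma_k(x)=E\Delta^+-E\Delta^-,\qquad
  \Delta:=\big(F(\xi)-F(\xi')\big)\big(H(\xi)-H(\xi')\big).
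\end{align}
In the proofs of the next two lemmas we translate $A$ and $B$ so that $z=0$, and
we write $L=L_k$ and $w=w_k$.

\begin{lemma}\label{le.neg}
If \eqref{eq.product} holds then $E\Delta^-\lesssim k^{-2\theta}\,W_k(z)$.
\end{lemma}

\begin{proof}
Let $q_\phi(r):=P(\abs{\phi(Z)}\le r)$ and $a:=\abs{\phi(0)}$. We first show
that for $r\ge1$,
\begin{align}\label{eq.q}
  q_\phi(r)\lesssim w(a)\,\big(kT(r)\big)^{-\theta}+\1_{\{r>a/2>L\}} .
\end{align}
If $a\le2L$ then $w(a)\gtrsim1$ and Lemma \ref{le.conc} gives \eqref{eq.q}. It
remains to treat the case $a>2L$ and $r\le a/2$. Put
$l_1:=\lfloor(k-1)/2\rfloor$ and $l_2:=k-1-l_1$, so that $l_1+1$ and $l_2+1$ are
at least $k/2$. We split $Z$ into the independent vectors
\begin{align*}
  Z_1:=S_{l_1}-l_1m_k,\qquad Z_2:=S_{k-1}-S_{l_1}-(l_2+1)m_k .
\end{align*}
The event $\abs{\phi(Z)}\le r$ forces $\abs{Z}\ge a/2$, and hence
$\abs{Z_i}\ge a/4$ for $i=1$ or $i=2$. Conditioning on that vector yields
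\begin{align*}
  q_\phi(r)\le P(\abs{Z_1}\ge a/4)\,Q_{l_2}(r)+P(\abs{Z_2}\ge a/4)\,Q_{l_1}(r).
\end{align*}
Now \eqref{eq.q} follows from Lemmas \ref{le.tails} and \ref{le.conc}.

By the lower bound in \eqref{eq.scaling}, the values $T(2^j)$ decay
geometrically. Since $\theta<1$, we obtain from \eqref{eq.q} and \eqref{eq.w1}
that
\begin{align}\label{eq.qsum}
  \sum_{j\ge0}q_\phi(2^j)\,T(2^j)
  \lesssim w(a)\,k^{-\theta}\sum_{j\ge0}T(2^j)^{1-\theta}+\1_{\{a>2L\}}T(a)
  \lesssim k^{-\theta}\,w(\abs{\phi(0)}).
\end{align}
The same holds for $q_\psi(r):=P(\abs{\psi(Z)}\le r)$.

Let $V_1,V_2$ be non-negative random variables with
\begin{align}\label{eq.pair}
  P(V_1>s,\,V_2>s')\lesssim T(s)\,T(s')\qquad\text{for all }s,s'\ge0,
\end{align}
and with $P(V_i>s)\lesssim T(s)$. We split the range of each variable into
$[0,1]$ and the intervals $(2^{j-1},2^j]$, $j\ge1$. As $q_\phi$ and $q_\psi$ are
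increasing, \eqref{eq.qsum} and \eqref{eq.wW} give
\begin{align}\label{eq.qq}
  E\big[q_\phi(V_1)\,q_\psi(V_2)\big]
  \lesssim\sum_{i,j\ge0}q_\phi(2^i)\,q_\psi(2^j)\,T(2^i)\,T(2^j)
  \lesssim k^{-2\theta}\,W_k(0).
\end{align}

For $y,y'\in\R^d$, Lemma \ref{le.level} shows that $Z+y\in A$ and
$Z+y'\notin A$ together imply $-\abs{y^+}\le\phi(Z)\le\abs{y'^-}$. Therefore
\begin{align*}
  F(y)-F(y')\le q_\phi(\abs{y^+})+q_\phi(\abs{y'^-}),
\end{align*}
and likewise for $H$. By the symmetry between $\xi$ and $\xi'$,
\begin{align*}
  E\Delta^-&=2E\big[(F(\xi)-F(\xi'))^+\,(H(\xi')-H(\xi))^+\big]\\
  &\le2E\Big[\big(q_\phi(\abs{\xi^+})+q_\phi(\abs{\xi'^-})\big)
     \big(q_\psi(\abs{\xi'^+})+q_\psi(\abs{\xi^-})\big)\Big].
\end{align*}
Multiplying out gives four terms of the form \eqref{eq.qq}. The pairs
$(\abs{\xi^+},\abs{\xi'^+})$ and $(\abs{\xi'^-},\abs{\xi^-})$ satisfy
\eqref{eq.pair} by independence. The pairs $(\abs{\xi^+},\abs{\xi^-})$ and
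$(\abs{\xi'^-},\abs{\xi'^+})$ satisfy it by \eqref{eq.product}.
\end{proof}

\begin{lemma}\label{le.pos}
If $k\ge2$ then $E\Delta^+\gtrsim k^{-1}\,W_k(z)$.
\end{lemma}

\begin{proof}
Write $u=u(0)$ and $v=v(0)$. If we replace $\xi$, $A$ and $B$ by $-\xi$, $-A^c$
and $-B^c$, then the hypotheses and the law of $\Delta$ are unchanged. By Lemma
\ref{le.level}, this operation interchanges $u$ and $v$. We may thus assume that
$u\ge v$. After interchanging $A$ and $B$ if necessary, we have
\begin{align*}
  \phi(0)=-u,\qquad-u\le\psi(0)\le v .
\end{align*}
By Lemma \ref{le.tails} and \eqref{eq.w2} there is a number $\rho\ge L$, with
$\rho\lesssim L$, such that
\begin{align*}
  P\big(\abs{S_{k-2}-km_k}\le\rho\big)\ge\tfrac34,\qquad
  kP(\abs{\xi}>\rho)\le\tfrac14 .
\end{align*}
For $r\ge\rho$ let $G_r$ be the following event: exactly one of
$\xi_1,\dots,\xi_{k-1}$ lies in $-D_r$, and the sum of the others is within
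distance $\rho$ of $km_k$. Since $\abs{y}>\rho$ on $-D_r$, it follows from
\eqref{eq.D} that
\begin{align}\label{eq.G}
  P(G_r)\ge(k-1)\,P(\xi\in-D_r)\,\big(\tfrac34-\tfrac14\big)\gtrsim w(r).
\end{align}
On $G_r$ we have $-(\Lambda+1)r\e\le Z\le-2r\e$.

Put $R:=(\Lambda+2)(u+\rho)$, and let $y\ge R\e$ and $\abs{y'}\le\rho$, so that
$y\ge y'$. On $G_\rho$ we have
\begin{align*}
  \phi(Z+y')\le-u-\rho<0,\qquad
  \phi(Z+y)\ge-u+R-(\Lambda+1)\rho>0 .
\end{align*}
On $G_{v+\rho}$ we have
\begin{align*}
  \psi(Z+y')\le v-(v+\rho)<0,\qquad
  \psi(Z+y)\ge-u+R-(\Lambda+1)(v+\rho)\ge\rho>0 .
\end{align*}
Together with \eqref{eq.G}, \eqref{eq.w1} and \eqref{eq.w2}, this shows that
\begin{align*}
  F(y)-F(y')\ge P(G_\rho)\gtrsim1,\qquad
  H(y)-H(y')\ge P(G_{v+\rho})\gtrsim w(v).
\end{align*}
Finally,
$P(\xi\ge R\e,\,\abs{\xi'}\le\rho)\gtrsim T(R)\ge w(R)/k\gtrsim w(u)/k$. Hence
$E\Delta^+\gtrsim w(u)w(v)/k$.
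\end{proof}

\subsection{Summation over the steps}

To add up the terms of \eqref{eq.mart} we have to compare the weights for
different values of $k$.

\begin{lemma}\label{le.compare}
Assume \eqref{eq.product}. For each $k\ge1$ there is a constant $c_k>0$,
depending only on $k$, $d$, $\alpha_1$, $\alpha_2$ and $K$, such that
\begin{align*}
  c_k\,W_k(z)\le E\big[W_1(z+S_k-km_k)\big]\lesssim W_k(z)
  \qquad\text{for all }z\in\R^d .
\end{align*}
The implied constant on the right does not depend on $k$.
\end{lemma}

\begin{proof}
Write $Z=S_k-km_k$, $u=u(z)$ and $v=v(z)$. By \eqref{eq.level} we have
$u(z+Z)\ge u-\abs{Z^+}$ and $v(z+Z)\ge v-\abs{Z^-}$. Hence
\begin{align*}
  W_1(z+Z)\lesssim\big(w_1(u)+\1_{\{\abs{Z^+}>u/2\}}\big)
                  \big(w_1(v)+\1_{\{\abs{Z^-}>v/2\}}\big).
\end{align*}
The upper bound now follows from $w_1\le w_k$ and Lemma \ref{le.tails}.

By the same lemma there is a number $\rho\lesssim L_k\lesssim k^{1/\alpha_1}$
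with $P(\abs{Z}\le\rho)\ge\frac12$. On this event $u(z+Z)\le u+\rho$ and
$v(z+Z)\le v+\rho$. Since $T(s+\rho)\gtrsim(1+\rho)^{-2}T(s)$ for all $s\ge0$,
we obtain
\begin{align*}
  E\big[W_1(z+Z)\big]\gtrsim(1+\rho)^{-4}\,W_1(z)
  \ge(1+\rho)^{-4}k^{-2}\,W_k(z),
\end{align*}
which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.walk}]
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are clear.

Assume (c), and choose $R\ge1$ with $P(\abs{S_{n-1}}\le R)\ge\frac12$. Denote
coordinates by superscripts. For $i\ne j$ and $a,b\ge2R$ we have
\begin{align*}
  \tfrac12P\big(\xi^{(i)}>a,\ \xi^{(j)}<-b\big)
  &\le P\big(S_n^{(i)}>a/2,\ S_n^{(j)}\le-b/2\big)\\
  &\le P(\abs{S_n}\ge a/2)\,P(\abs{S_n}\ge b/2).
\end{align*}
Because $P(\abs{S_n}\ge r)\le nP(\abs{\xi}\ge r/n)\lesssim n^3T(r)$, the right
hand side is $\lesssim n^6T(a)T(b)$. Summing over $i\ne j$ gives (d), by the
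comment after Definition \ref{de.balanced}.

Now assume (d). By \eqref{eq.Delta} and Lemmas \ref{le.neg} and \ref{le.pos}
there are constants $c,C>0$ such that
\begin{align}\label{eq.Gamma}
  \Gamma_k(x)\ge\big(c\,k^{-1}-C\,k^{-2\theta}\big)\,W_k(x+km_k)
  \qquad\text{for all }k\ge1,\ x\in\R^d .
\end{align}
The case $k=1$ is included by enlarging $C$. As $2\theta>1$, there is a $k_0$
such that the bracket is at least $c/(2k)$ for all $k>k_0$. For $n>k_0$ and
$1\le k\le n$ put
\begin{align*}
  I:=E\big[W_1(S_n)\big],\qquad I_k:=E\big[W_k(S_{n-k}+km_k)\big].
\end{align*}
We apply Lemma \ref{le.compare} conditionally on $S_{n-k}$ and find
$c_kI_k\le I\le C'I_k$, where $C'$ does not depend on $k$. It follows from
\eqref{eq.mart} and \eqref{eq.Gamma} that
\begin{align*}
  \Cov\big(\1_A(S_n),\1_B(S_n)\big)
  \ge I\,\bigg(\frac c{2C'}\sum_{k=k_0+1}^n\frac1k
      -C\sum_{k=1}^{k_0}\frac1{c_k}\bigg).
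\end{align*}
The constants $c$, $C$, $C'$, $k_0$ and $c_1,\dots,c_{k_0}$ depend only on $d$,
$\alpha_1$, $\alpha_2$ and $K$. In particular they do not depend on $A$, $B$ or
$n$. Since the harmonic series diverges, the last bracket is positive for all
$n\ge n_0(d,\alpha_1,\alpha_2,K)$. This proves (a) and the final assertion.
\end{proof}

\section{Associated L\'evy processes}

\subsection{The criterion}

Let $(X(t):\,t\ge0)$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$ and
with an arbitrary drift and Gaussian part. The conditions of Definition
\ref{de.balanced} pass from $\nu$ to the marginal laws.

\begin{lemma}\label{le.transfer}
Assume that $\nu$ has $T$-balanced tails, and let $J\subset(0,\infty)$ be a
compact interval. Then the laws of $X(s)$, $s\in J$, have $T$-balanced tails
with a common constant. If $\nu$ satisfies the product condition then so do
these laws, again with a common constant. If one of these laws satisfies the
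product condition then so does $\nu$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on the process and on $J$. By the
L\'evy--It\^o decomposition,
\begin{align*}
  X(s)=\zeta+y_1+\dots+y_N ,
\end{align*}
where $\zeta,N,y_1,y_2,\dots$ are independent. The variable $N$ is Poisson with
mean $s\nu(\abs{y}>1)$, and the law of each $y_j$ is the normalised restriction
of $\nu$ to $\{\abs{y}>1\}$. The vector $\zeta$ comes from a L\'evy process with
bounded jumps, so each of its moments is bounded for $s\in J$.

With $\Theta:=1+\abs{\zeta}+N$ we have
\begin{align*}
  \abs{X(s)^\pm}\le\Theta\max\{1,\abs{y_1^\pm},\dots,\abs{y_N^\pm}\}.
\end{align*}
We condition on $(\zeta,N)$ and use a union bound, the inequality
$\1_{\{\Theta>a\}}\le T(a/\Theta)$ and \eqref{eq.doubling}. This gives
$P(\abs{X(s)}>a)\lesssim E[\Theta^3]\,T(a)$. If $\nu$ satisfies the product
condition, a union bound over pairs of indices gives in the same way
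\begin{align*}
  P\big(\abs{X(s)^+}>a,\ \abs{X(s)^-}>b\big)\lesssim E[\Theta^6]\,T(a)\,T(b).
\end{align*}

For the lower bounds choose $R\ge1$ such that $P(\abs{\zeta}\le R)\ge\frac12$
for all $s\in J$. The event $\{N=1,\,\abs{\zeta}\le R\}$ has probability
$\gtrsim1$, is independent of $y_1$, and implies $\abs{X(s)-y_1}\le R$. Hence
for $r,a,b\ge1$,
\begin{align*}
  P\big(\pm X(s)\ge r\e\big)&\gtrsim\nu\big(\pm y\ge(r+R)\e\big)\gtrsim T(r),\\
  P\big(\abs{X(s)^+}>a,\ \abs{X(s)^-}>b\big)
  &\gtrsim\nu\big(\abs{y^+}>a+R,\ \abs{y^-}>b+R\big).
\end{align*}
The first line completes the proof that the tails are balanced. The second line
and \eqref{eq.doubling} give the last assertion.
\end{proof}

\begin{theorem}\label{th.levy}
If $\nu$ has $T$-balanced tails then the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $X(t)$ is associated for all sufficiently large $t$;
\item[{\rm(b)}] $X(t)$ is associated for some $t>0$;
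\item[{\rm(c)}] $X(t)$ is positively quadrant dependent for some $t>0$;
\item[{\rm(d)}] $\nu$ satisfies the product condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Again (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are clear. If (c) holds then Lemma
\ref{le.transfer} allows us to apply Theorem \ref{th.walk} with $\xi=X(t)$ and
$n=1$. Thus the law of $X(t)$ satisfies the product condition, and by the lemma
so does $\nu$.

Assume (d). For $t\ge1$ the vector $X(t)$ is the sum of $n=\lfloor t\rfloor$
independent copies of $X(s)$, where $s=t/n\in[1,2]$. By Lemma \ref{le.transfer}
these laws satisfy \eqref{eq.balanced} and \eqref{eq.product} with one constant
$K$. The final assertion of Theorem \ref{th.walk} now gives (a).
\end{proof}

Condition (d) involves neither the Gaussian part nor the small jumps. For sums
of stable vectors it becomes a relation between the indices.

\begin{corollary}\label{co.stable}
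Let $0<\alpha<\beta\le2$. Let $X_1$ be an $\alpha$-stable vector whose L\'evy
measure satisfies \eqref{eq.resnick} and charges the interiors of both $\R^d_+$
and $\R^d_-$. Let $X_2$ be a $\beta$-stable vector independent of $X_1$.
\begin{enumerate}
\item[{\rm(a)}] If $\beta\ge2\alpha$ or $\beta=2$ then $X_1+\epsilon X_2$ is
associated for all sufficiently small $\epsilon>0$.
\item[{\rm(b)}] If $\beta<\min\{2\alpha,2\}$ and the L\'evy measure of $X_2$
violates \eqref{eq.resnick}, then $X_1+\epsilon X_2$ is not associated for any
$\epsilon>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X$ be the L\'evy process for which $X(1)$ has the law of $X_1+X_2$. Up to a
translation, $t^{-1/\alpha}X(t)$ has the law of $X_1+\epsilon X_2$ with
$\epsilon=t^{1/\beta-1/\alpha}$. As $t$ increases from $0$ to $\infty$, this
number decreases from $\infty$ to $0$.

The L\'evy measure of $X$ is $\nu_1+\nu_2$, where $\nu_1$ and $\nu_2$ are
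homogeneous of degrees $-\alpha$ and $-\beta$, and $\nu_2=0$ if $\beta=2$. It
has $T$-balanced tails for $T(r)=r^{-\alpha}$, $r\ge1$. Only $\nu_2$ contributes
to the left hand side of \eqref{eq.product}, and its contribution is at most a
constant times $\max\{a,b\}^{-\beta}\le(ab)^{-\beta/2}$. So the product
condition holds in case (a). In case (b) the contribution for $a=b$ equals
$ca^{-\beta}$ with $c>0$, which is not $O(a^{-2\alpha})$. Both claims now follow
from Theorem \ref{th.levy}.
\end{proof}

\begin{example}\label{ex.counter}
Let $V$ and $V'$ be independent, non-degenerate symmetric stable variables with
indices $\frac12$ and $1$. For all small $\epsilon>0$ the vector
\begin{align*}
  (V+\epsilon V',\ V-\epsilon V')
\end{align*}
is associated. It is self-decomposable and operator-stable, it has no Gaussian
part, and its L\'evy measure is infinite on each of the two mixed quadrants.
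Thus \eqref{eq.resnick} is not necessary for association in either of these
classes. If the index of $V'$ is lowered to any number in $(\frac12,1)$, the
vector is not associated for any $\epsilon>0$.
\end{example}

\subsection{Common shifts}

Theorem \ref{th.levy} bounds the jumps of mixed sign in terms of the other
jumps. We now show that there is no absolute bound, because the other jumps can
always be chosen heavy enough. The argument is direct and does not use
sections 3 and 4.

\begin{theorem}\label{th.shift}
For every random vector $Y$ in $\R^d$ there is a symmetric self-decomposable law
on $\R$ such that $Y+V\e$ is associated whenever $V$ has this law and is
independent of $Y$.
\end{theorem}

\begin{proof}
Choose $1\le r_1<r_2<\dots$ tending to infinity with
$P(\abs{Y}>r_j)\le8^{-j}$. Put $\gamma_0:=1$, and for $j\ge1$ choose
$\gamma_j\in(0,1]$ with $r_{j+1}^{\gamma_j}\le2$. Let $V$ be symmetric and
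infinitely divisible, without Gaussian part, with L\'evy measure $\nu$ given by
\begin{align*}
  \nu\big((r,\infty)\big)=N(r):=\sum_{j\ge0}2^{-j}r^{-\gamma_j}
  \qquad\text{for }r>0 .
\end{align*}
The function $-rN'(r)$ is decreasing, so $V$ is self-decomposable
\cite[Corollary 15.11]{Sato}. It is therefore unimodal, by Yamazato's theorem
\cite{Yamazato}. It also has a Cauchy convolution factor. Hence $V$ has a
bounded even density $p$ which decreases on $[0,\infty)$. In the rest of the
proof the implied constants depend only on the law of $V$.

Let $U(r):=P(V>r)$. Separating the jumps of modulus greater than $r$, we find
for $r\ge1$ that
\begin{align*}
  \tfrac12N(r)\,e^{-2N(r)}\le U(r)
  \le2N(r)+r^{-2}\int_{\abs{x}\le r}x^2\,\nu(dx)\le4N(r).
\end{align*}
So $U\asymp N$ on $[1,\infty)$. As $N(2r)\ge N(r)/2$, it follows that
$U(r)\lesssim U(2r)$ and $U(r)\lesssim U(r+1)$ for all $r\ge0$. For
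$r_j\le r<r_{j+1}$ we have $N(r)\ge2^{-j-1}$, and therefore
\begin{align}\label{eq.square}
  P(\abs{Y}>r)=o\big(U(r)^2\big)\qquad\text{as }r\to\infty .
\end{align}

For $s\in\R$ and $R\ge0$ let $h(s,R):=P(\abs{V-s}\le R)$. We claim that
\begin{align}\label{eq.h}
  h(s,R)\lesssim\min\{R,1\}\,U(\abs{s})
  \qquad\text{if }R\le\max\{1,\abs{s}/2\}.
\end{align}
For $\abs{s}\le2$ this holds because $p$ is bounded. For $\abs{s}>2$ it follows
from
\begin{align*}
  h(s,R)\le2R\,p(\abs{s}/2)\le\frac{8R}{\abs{s}}\,U(\abs{s}/4).
\end{align*}
By \eqref{eq.h} and \eqref{eq.square}, for all $s\in\R$ and $\epsilon>0$,
\begin{align}\label{eq.h2}
  E\big[h(s,\epsilon\abs{Y})^2\big]\lesssim\delta(\epsilon)\,U(\abs{s})^2,
\end{align}
where
\begin{align*}
  \delta(\epsilon):=E\big[\min\{\epsilon\abs{Y},1\}^2\big]
  +\sup_{r\ge1/\epsilon}\frac{P(\abs{Y}>r)}{U(r)^2}\longrightarrow0
  \qquad\text{as }\epsilon\to0 .
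\end{align*}

Now let $A$ and $B$ be upper sets with level functions $\phi$ and $\psi$, and
put $X:=\epsilon Y+V\e$. We condition on $Y$. Given $\epsilon Y=y$, the events
$\{X\in A\}$ and $\{X\in B\}$ coincide almost surely with $\{V>s\}$ and
$\{V>s'\}$, where $s=-\phi(y)$ and $s'=-\psi(y)$. Their conditional covariance
is
\begin{align*}
  P\big(V>\max\{s,s'\}\big)\,P\big(V\le\min\{s,s'\}\big)
  \ge U(\abs{\phi(y)})\,U(\abs{\psi(y)}).
\end{align*}
If $\epsilon$ is so small that $P(\epsilon\abs{Y}\le1)\ge\frac12$, then the mean
of the conditional covariance is $\gtrsim\omega$, where
$\omega:=U(\abs{\phi(0)})\,U(\abs{\psi(0)})$.

The conditional probability $P(V>-\phi(y))$ differs from its value at $y=0$ by
at most $h(-\phi(0),\abs{y})$, and similarly for $\psi$. By the Cauchy--Schwarz
inequality and \eqref{eq.h2}, the covariance of the two conditional
probabilities has modulus $\lesssim\delta(\epsilon)\,\omega$. Altogether
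\begin{align*}
  \Cov\big(\1_A(X),\1_B(X)\big)\ge\big(c-C\delta(\epsilon)\big)\,\omega
\end{align*}
with constants $c,C>0$ independent of $A$, $B$ and $\epsilon$. For small
$\epsilon$ the vector $X$ is thus associated. Hence so is
$Y+\epsilon^{-1}V\e$, and $\epsilon^{-1}V$ is symmetric and self-decomposable.
\end{proof}

\begin{corollary}
For every infinitely divisible law $\mu$ on $\R^d$ there is an associated
infinitely divisible law which has the same Gaussian covariance as $\mu$ and the
same L\'evy measure outside the diagonal $\R\e$. If $\mu$ is self-decomposable
then this law can be chosen self-decomposable.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th.shift} to a vector $Y$ with law $\mu$. The vector $V\e$ is
self-decomposable, has no Gaussian part, and its L\'evy measure is carried by
$\R\e$. Both infinite divisibility and self-decomposability are preserved under
convolution.
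\end{proof}

\begin{remark}
Example \ref{ex.hyp} shows that for tails of index greater than two the product
condition has to be supplemented by a condition on the covariances. We do not
know whether the product condition and strictly positive covariances together
imply association at all large times in that range. Our proof stops at Lemma
\ref{le.conc}, where the exponent $\theta$ exceeds $\frac12$ only because
$\alpha_2<2$.
\end{remark}

\end{document}
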